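# A short proof of the Fisher and Wilks expansions for alternating maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Andresen and Spokoiny (2015) states that the iterates of alternating maximization satisfy the same finite sample Fisher and Wilks expansions as the profile M-estimator. We give a short, self-contained proof based on one chaining bound, a linear recursion for two orthogonal projections, and a comparison of function values. The printed statement needs two corrections, and we show by example that both are necessary. The expansions hold from an explicit step $K$ onwards, rather than at every step. Also, the localization radius must be enlarged when the gradient has exponential moments only in a short range. With these corrections we obtain the original inequalities, with the original constants and probability. We also bound the error of the earlier iterates.

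*AMS 2000 Subject Classification:* Primary 62F10. Secondary 62F25, 62H12.

## 1 Introduction

This paper concerns the statistical accuracy of an M-estimator that is computed one block at a time. Let $\mathcal L(\upsilon)$ be a random functional of $\upsilon=(\theta,\eta)\in\mathbb R^p\times\mathbb R^m$, and put $p^*=p+m$. The aim is to estimate the first block of
$$\upsilon^*=(\theta^*,\eta^*)=\operatorname*{argmax}_\upsilon\mathbb E\mathcal L(\upsilon).$$
Starting from a guess $\tilde\upsilon_0=(\tilde\theta_0,\tilde\eta_0)$, the alternating procedure computes
$$\tilde\eta_{k+1}\in\operatorname*{argmax}_{\eta\in\mathbb R^m}\mathcal L(\tilde\theta_k,\eta),\qquad \tilde\theta_{k+1}\in\operatorname*{argmax}_{\theta\in\mathbb R^p}\mathcal L(\theta,\tilde\eta_{k+1}).\tag{1.1}$$
All results below hold for every choice of maximizers.

Andresen and Spokoiny (2014), building on Spokoiny (2012), gave finite sample Fisher and Wilks expansions for the profile M-estimator. Theorem 2.2 of Andresen and Spokoiny (2015), cited below as [AS], transfers them to $\tilde\theta_k$. Its error term is a *semiparametric spread*, which measures the smoothness of the projected gradient only. This can be much smaller than the *parametric spread* of the full gradient. The proof in [AS] imports several deviation theorems, improves a sequence of radii by a double induction over nested sums, and refers to the 2014 paper for the last step. All comments here refer to the arXiv text of [AS], not to its journal version. Its second theorem, on convergence to the exact maximizer, is not treated.

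Other analyses use stronger assumptions on the objective. The closest is Spokoiny (2025), who proves local linear convergence under third order smoothness and strong convexity of the partial problems. Beck and Tetruashvili (2013) and Gao (2026) work with function values of smooth convex objectives. In the setting of [AS], the realized functional need not be concave even locally, and its gradient need not be Lipschitz.

Theorem 2.2 of [AS] is false as printed, as Section 3 shows. Theorem 2.1 below is a corrected version, and Corollary 2.2 recovers the printed inequalities for all $k\ge K$. The proof uses no result of the papers above.

Its ideas have the following origins. Localization by a level set and linearization of the gradient come from [AS]. The role of the angle in alternating projections is classical; see Deutsch (2001, Chapter 9). The two-sided comparison of profile values is due to Murphy and van der Vaart (2000) and also appears in [AS]. The last step adapts the gradient dominance argument of Polyak (1963). The chaining argument is the standard one of Dudley (1967), carried out with exponential moments as in Spokoiny (2012).

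### 1.1 Idea of the proof

Suppose first that, in suitable coordinates, the functional is $-\|u-\xi\|^2/2$. The two blocks span subspaces $U$ and $V$. The procedure then projects $u-\xi$ alternately onto $V^\perp$ and $U^\perp$. Each cycle shrinks the error by the factor $\rho$, the squared cosine of the angle between $U$ and $V$. The error in the Fisher expansion is exactly the $V^\perp$-component of $u-\xi$.

In general each projection is perturbed by the linearization error of the gradient. We bound this error by an affine function of the current distance, so the recursion stays linear and can be solved at once. This brings the Fisher error down to the parametric spread.

To reach the semiparametric spread we compare values of the functional along $V^\perp$, where only the projected gradient matters. While the Fisher error exceeds that spread, each step gains a fixed fraction of the remaining value. The same comparison gives the Wilks expansion.

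## 2 Main results

### 2.1 Conditions

Let $\mathcal L$ and $\mathbb E\mathcal L$ be continuously differentiable, and let $\mathbb E\mathcal L$ be twice continuously differentiable on the set $\Upsilon_\circ(R_0)$ defined below. Put $\zeta=\mathcal L-\mathbb E\mathcal L$ and
$$\mathcal D^2(\upsilon)=-\nabla^2\mathbb E\mathcal L(\upsilon)=\begin{pmatrix}D^2(\upsilon)&A(\upsilon)\\A(\upsilon)^\top&H^2(\upsilon)\end{pmatrix}.$$
We omit the argument when it is $\upsilon^*$, and assume that $\mathcal D^2$ is positive definite. Define
$$\breve D^2=D^2-AH^{-2}A^\top,\qquad\breve\nabla=\nabla_\theta-AH^{-2}\nabla_\eta,\qquad\breve\xi=\breve D^{-1}\breve\nabla\mathcal L(\upsilon^*),$$
and $\Upsilon_\circ(r)=\{\upsilon:\|\mathcal D(\upsilon-\upsilon^*)\|\le r\}$. For a random vector $X$ write $X\in\mathcal S(\sigma,g)$ if
$$\log\mathbb E\exp(\lambda\gamma^\top X/\sigma)\le\lambda^2/2\qquad\text{for }\|\gamma\|\le1,\ |\lambda|\le g.$$

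The conditions are those of [AS]. The constants $b,\nu_0,\nu_1,\breve\nu_1,\omega,\breve\omega,g_0,g_1$ are positive, and $R_0$ is given in (2.2).

- $(\mathcal I)$ The matrix $M=D^{-1}AH^{-1}$ satisfies $\|M\|^2\le\rho<1$.
- $(\mathcal L_0)$ For $r\le R_0$ and $\upsilon\in\Upsilon_\circ(r)$, we have $\|I-\mathcal D^{-1}\mathcal D^2(\upsilon)\mathcal D^{-1}\|\le\delta(r)$.
- $(\breve{\mathcal L}_0)$ For the same $r$ and $\upsilon$, the norms of $E_1$, $E_2$ and $ME_3$ are at most $\breve\delta(r)$, where
$$E_1=I-D^{-1}D^2(\upsilon)D^{-1},\quad E_2=D^{-1}(A-A(\upsilon))H^{-1},\quad E_3=I-H^{-1}H^2(\upsilon)H^{-1}.$$
- $(\mathcal{ED}_1)$ For distinct $\upsilon,\upsilon'\in\Upsilon_\circ(R_0)$,
$$\mathcal D^{-1}\{\nabla\zeta(\upsilon)-\nabla\zeta(\upsilon')\}\in\mathcal S\big(\nu_1\omega\|\mathcal D(\upsilon-\upsilon')\|,g_0\big).$$
- $(\breve{\mathcal E}\mathcal D_1)$ The same holds with $\breve D^{-1}\breve\nabla$ and $\breve\nu_1\breve\omega$ in place of $\mathcal D^{-1}\nabla$ and $\nu_1\omega$.
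- $(\mathcal Lr)$ For all $\upsilon$, we have $\mathbb E\mathcal L(\upsilon^*)-\mathbb E\mathcal L(\upsilon)\ge b\|\mathcal D(\upsilon-\upsilon^*)\|^2$.
- $(\mathcal Er)$ For all $\upsilon$, we have $\mathcal D^{-1}\nabla\zeta(\upsilon)\in\mathcal S(\nu_0,g_1)$.

**Remark 2.1.** In [AS] the moment range in $(\mathcal Er)$ depends on the radius, and a further condition $(B_1)$ bounds it from below for all large radii. Together these give a single $g_1>0$. The constant called $\nu_r$ there is taken to be $\nu_0$, as in their formula for $R_0$.

### 2.2 Radii and spreads

Fix $x>0$ and put $\mathfrak q(y,g)=\sqrt y\vee(y/g)$. Let $\mathfrak z$ be any number with
$$\mathfrak z\ge\mathfrak q(x+4p^*,g_0),\qquad\mathbb P\big(\|\mathcal D^{-1}\nabla\mathcal L(\upsilon^*)\|>\mathfrak z\big)\le2e^{-x}.\tag{2.1}$$
With $K_0$ from condition $(A_1)$ below, set
$$R_0=\mathfrak z\vee\frac{6\nu_0}{b(1-\rho)}\sqrt{z_0^2+\frac{bK_0}{9\nu_0^2}},\qquad z_0=\mathfrak q(x+2.4p^*,g_1).\tag{2.2}$$
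By choosing the least admissible values, we may take $\delta$ and $\breve\delta$ to be nondecreasing. We extend them as constants beyond $R_0$. The parametric and semiparametric spreads are
$$\diamondsuit(r)=\delta(r)r+12\nu_1\omega r^2,\qquad\breve\diamondsuit(r)=\frac{8\breve\delta(r)r}{(1-\rho^2)^2}+12\breve\nu_1\breve\omega r^2.$$

**Remark 2.2.** These objects compare with those of [AS] as follows.

1. Their spreads $\diamondsuit_Q$ and $\breve\diamondsuit_Q$ are ours plus positive entropy terms.
2. Their $\mathfrak z(x)$ is the maximum of a quantile bound as in (2.1) and an entropy term. With $y=x+4p^*$, that term equals $1+\sqrt y$ if this is at most $g_0$, and exceeds $2y/g_0+g_0$ otherwise. In both cases it is at least $\mathfrak q(y,g_0)$.
3. Their condition $(\mathcal{ED}_0)$ serves only to evaluate the quantile. Lemma 5.1(i), applied to a linear process, shows that $3\sqrt2\nu_0z_0$ is always a valid quantile bound.
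4. If $g_1\ge\sqrt{x+2.4p^*}$, then (2.2) is their radius. Otherwise it may be larger; see Example 3.2.

Where Sections 2 and 4 of [AS] disagree on $b^2$ versus $b$ in $R_0$, or on $\nu_1$ versus $\breve\nu_1$ in the spread, we follow Section 4.

### 2.3 The initial guess

- $(A_1)$ For some $K_0\ge0$, the event $\mathcal L(\tilde\upsilon_0)-\mathcal L(\upsilon^*)\ge-K_0$ has probability at least $1-\beta$.

Condition $(A_2)$ of [AS] asks that the local conditions hold up to radius $R_0$, which Section 2.1 already includes. The last condition is optional.

- $(A_3)$ For some $\epsilon$ with $19\epsilon R_0\le1-\sqrt\rho$, we have $12\nu_1\omega\le\epsilon$ and $\delta(r)\le\epsilon r$ for $r\le R_0$.

This is weaker than $(A_3)$ of [AS], which requires $14\sqrt2\,\epsilon R_0<(1-\sqrt\rho)^2$.

### 2.4 Expansions for the alternating sequence

We treat both cases at once. Choose
$$(a,\alpha)=(\diamondsuit(R_0),\,0)\qquad\text{or, if }(A_3)\text{ holds,}\qquad(a,\alpha)=(5\epsilon\mathfrak z^2,\,10\epsilon R_0),$$
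and put
$$\bar\rho=(\sqrt\rho+\alpha)^2<1,\qquad t=\frac a{1-\sqrt{\bar\rho}},\qquad r_k=2\sqrt2\,(\mathfrak z+t+\bar\rho^kR_0).$$
Let $r_\infty=2\sqrt2(\mathfrak z+t)$ and $\breve\diamondsuit_\infty=\breve\diamondsuit(r_\infty)$. For the second choice, $1-\sqrt{\bar\rho}\ge\frac9{19}(1-\sqrt\rho)$, so
$$t\le\frac{11\epsilon\mathfrak z^2}{1-\sqrt\rho},\qquad r_\infty\le5\mathfrak z.\tag{2.3}$$

To count steps, fix $s>0$ such that
$$20s\Lambda\le\sqrt{1-\rho}\,\breve\diamondsuit_\infty,\quad\text{where}\quad\Lambda=1+\delta(R_0)+34\nu_1\omega\,\mathfrak q\big(x+4p^*+p^*\log(1+2R_0/s),g_0\big).\tag{2.4}$$
Every small $s$ qualifies, since $\Lambda=O(\log(1/s))$. Let $k_0$ be the least $k\ge0$ with $8\bar\rho^kR_0\le\mathfrak z\wedge\breve\diamondsuit_\infty$, and set
$$K=k_0+\Big\lceil\frac{56\Lambda}{1-\rho}\log\big(3+10t/\breve\diamondsuit_\infty\big)\Big\rceil.$$
The Fisher and Wilks errors are
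$$F_k=\|\breve D(\tilde\theta_k-\theta^*)-\breve\xi\|,\qquad W_k=\Big|2\max_\eta\mathcal L(\tilde\theta_k,\eta)-2\max_\eta\mathcal L(\theta^*,\eta)-\|\breve\xi\|^2\Big|.$$

**Theorem 2.1.** *Assume the conditions of Section 2.1 and $(A_1)$. With probability at least $1-8e^{-x}-\beta$, the following hold simultaneously. For all $k\ge0$,*
$$F_k\le t+2\bar\rho^kR_0,\tag{2.5}$$
$$W_k\le2(\|\breve\xi\|+F_k)\,\breve\diamondsuit(r_k)+F_k^2.\tag{2.6}$$
*For all $k\ge k_0$,*
$$F_k\le\breve\diamondsuit_\infty\vee10\Big(1-\frac{1-\rho}{56\Lambda}\Big)^{k-k_0}F_{k_0}.\tag{2.7}$$
*In particular, $F_k\le\breve\diamondsuit_\infty$ for all $k\ge K$.*

We now recover the statement of [AS]. Its radii are
$$r_k^{\rm AS}=\frac{2\sqrt2}{1-\sqrt\rho}\big\{\mathfrak z+\diamondsuit_Q(R_0)+(1+\sqrt\rho)\rho^kR_0\big\}.$$
Put $C=2\sqrt2(1+\sqrt\rho)/(1-\sqrt\rho)$, $\mathfrak z_\epsilon=\mathfrak z+\epsilon\mathfrak z^2$ and $c(y)=7\epsilon Cy/(1-\rho)$. Under the version of $(A_3)$ in [AS], which requires $c(\mathfrak z_\epsilon)<1$ and $c(R_0)<1$, the radii become
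$$r_k^{\rm AS}=C\mathfrak z_\epsilon+\frac{49C^4\epsilon\mathfrak z_\epsilon^2}{(1-\rho)(1-c(\mathfrak z_\epsilon))}+\rho^k\Big(CR_0+\frac{49C^4\rho\,\epsilon R_0^2}{(1-\rho)(1-c(R_0))}\Big).$$

**Corollary 2.2.** *In either case, with probability at least $1-8e^{-x}-\beta$, for all $k\ge K$,*
$$F_k\le\breve\diamondsuit_Q(r_k^{\rm AS}),\tag{2.8}$$
$$W_k\le8\big(\|\breve\xi\|+\breve\diamondsuit_Q(r_k^{\rm AS})\big)\,\breve\diamondsuit_Q\big(2(1+\rho)r_k^{\rm AS}\big)+\breve\diamondsuit_Q(r_k^{\rm AS})^2.\tag{2.9}$$

*Proof.* We have $r_\infty\le r_k^{\rm AS}$, by inspection in the first case and by (2.3) in the second. Also $r_k\le2r_\infty$ for $k\ge k_0$, and $\breve\diamondsuit\le\breve\diamondsuit_Q$. Now use $F_k\le\breve\diamondsuit_\infty$ and (2.6). ∎

### 2.5 Dimension and number of steps

Consider the usual scaling of a smooth model with $n$ independent observations. The quantities $\delta(r)/r$, $\nu_1\omega$, their breve versions and $\epsilon$ are of order $n^{-1/2}$. Further, $g_0\asymp\sqrt n$, $\mathfrak z^2\asymp p^*+x$, and $\rho$ is fixed.

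Under $(A_3)$, both $t$ and $\breve\diamondsuit_\infty$ are then of order $(p^*+x)/\sqrt n$, regardless of $R_0$. If this ratio is bounded, then $s=1/n$ satisfies (2.4) for large $n$, and $\Lambda=O(1)$. Hence $K=k_0+O(1)=O(\log n)$.

## 3 Two examples

The theorem in [AS] asserts (2.8) and (2.9) for every $k$, with $z_0^2=x+2.4p^*$ whatever the value of $g_1$. Neither feature can be kept. In both examples $p=m=1$ and $\upsilon^*=0$.

**Example 3.1 (early iterates).** Let $0<\rho<1$, $K_0>0$ and
$$\mathcal D^2=\begin{pmatrix}1&\sqrt\rho\\\sqrt\rho&1\end{pmatrix},\qquad Y\sim\mathcal N(0,\mathcal D^{-2}),\qquad\mathcal L(\upsilon)=-\tfrac12\|\mathcal D(\upsilon-Y)\|^2.$$
Start at $\tilde\upsilon_0=Y+\sqrt{2K_0/(1-\rho)}\,(1,-\sqrt\rho)$. Then $\mathcal L(\tilde\upsilon_0)=-K_0$, so $(A_1)$ holds with $\beta=0$. Since $\nabla\zeta$ is constant, all conditions of [AS] hold with $\delta=\breve\delta=0$, $b=1/2$, $\nu_0=\nu_1=\breve\nu_1=1$, arbitrarily small $\omega=\breve\omega$, and $\epsilon=12\omega$. Thus $\breve\diamondsuit_Q(r_k^{\rm AS})=O(\omega)$ uniformly in $k$.

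On the other hand, $\breve\xi=\breve DY_1$ and $\tilde\theta_k-Y_1=\rho^k(\tilde\theta_0-Y_1)$. Therefore
$$F_k=\rho^k\sqrt{2K_0}.$$
As $\omega\to0$, inequality (2.8) fails with probability one for all $k\le\log\omega/\log\rho-O(1)$. Theorem 2.1 with $\alpha=0$ and $s=\omega^2$ gives $K=\log\omega/\log\rho+O(1)$. So here $K$ is optimal up to an additive constant.

**Example 3.2 (short moment range).** Let $Y\sim\mathcal N(0,I_2)$. Let $Z$ be independent of $Y$, with density $\nu_0^{-1}e^{-2|z|/\nu_0}$, and put $R=12\nu_0\sqrt{x+4.8}$. Choose a smooth $\varphi$ that vanishes on $(-\infty,R]$ and satisfies $0\le\varphi'\le1$ and $\varphi(\theta)\ge\theta-2R$. Take
$$\mathcal L(\upsilon)=-\tfrac12\|\upsilon-Y\|^2+Z\varphi(\theta),\qquad\tilde\upsilon_0=0.$$
Here $\rho=K_0=\beta=0$ and $b=1/2$. For $\nu_0\ge2$, condition $(\mathcal Er)$ holds with $g_1=1$, since
$$-\log(1-\lambda^2/4)+\lambda^2/8\le\lambda^2/2\qquad\text{for }|\lambda|\le1.$$
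Condition $(B_1)$ of [AS] reads $1+\sqrt{x+8}\le6\nu_0$. For large $\nu_0$ it holds, and $R$ is the radius of [AS]. On $\Upsilon_\circ(R)$ the model is Gaussian, so the spreads can be made arbitrarily small.

On the event $\{Z>4R,\ 0\le Y_1\le1\}$, the function $-(\theta-Y_1)^2/2+Z\varphi(\theta)$ is nonpositive for $\theta\le R$ and positive at $\theta=Z$. Hence $F_k>R-1$ for every $k\ge1$. This event has probability at least $\frac16\exp(-96\sqrt{x+4.8})$, which exceeds $8e^{-x}$ for large $x$.

## 4 Proof of Theorem 2.1

We use the coordinates $u=\mathcal D(\upsilon-\upsilon^*)$ and write $B=\{\|u\|\le R_0\}$. Define $f$, $\xi$ and the remainder $\tau$ by
$$f(u)=\mathcal L(\upsilon)-\mathcal L(\upsilon^*),\qquad\xi=\nabla f(0),\qquad\nabla f(u)=\xi-u+\tau(u).\tag{4.1}$$
Let $P$ and $Q$ be the orthogonal projections onto $U=\mathcal D(\mathbb R^p\times\{0\})$ and $V=\mathcal D(\{0\}\times\mathbb R^m)$. Put $P^\perp=I-P$ and $Q^\perp=I-Q$.

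Condition $(\mathcal I)$ says that $\|Qu\|\le\sqrt\rho\,\|u\|$ on $U$. So $Q^\perp:U\to V^\perp$, a map between spaces of equal dimension, has all singular values at least $\sqrt{1-\rho}$. The same is true of its adjoint $P:V^\perp\to U$. Therefore
$$\|Py\|\ge\sqrt{1-\rho}\,\|y\|\quad(y\in V^\perp),\qquad\|P^\perp Q^\perp\|=\|Q^\perp P^\perp\|\le\sqrt\rho.\tag{4.2}$$

Let $J=\breve D^{-1}(I_p,\,-AH^{-2})\mathcal D$. The identity $(I_p,\,-AH^{-2})\mathcal D^2=(\breve D^2,\,0)$ gives $JJ^\top=I_p$ and $Ju=\breve D(\theta-\theta^*)$. So $J$ has kernel $V$, and
$$\|Jv\|=\|Q^\perp v\|\ \text{ for all }v,\qquad J\nabla f(u)=\breve D^{-1}\breve\nabla\mathcal L(\upsilon),\qquad J\xi=\breve\xi.\tag{4.3}$$

Let $u_{2k}$ and $u_{2k+1}$ correspond to $(\tilde\theta_k,\tilde\eta_k)$ and $(\tilde\theta_k,\tilde\eta_{k+1})$. By (4.3),
$$F_k=\|Q^\perp(u_{2k+1}-\xi)\|.$$

### 4.1 A set of high probability

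**Lemma 4.1.** *With probability at least $1-8e^{-x}-\beta$, we have $f(u_0)\ge-K_0$, $\|\xi\|\le\mathfrak z$, and the following.*

*(a) If $\|u\|\ge R_0/\sqrt2$, then $f(u)<-K_0$.*

*(b) If $u\in B$ and $r\ge\|u\|\vee\mathfrak z$, then*
$$\|\tau(u)\|\le\diamondsuit(r),\qquad\|Q^\perp\tau(u)\|\le\breve\diamondsuit(r)\wedge0.3\,\breve\diamondsuit(2r).$$

*(c) If $u,v\in B$, then $\|\nabla f(u)-\nabla f(v)\|\le\Lambda(\|u-v\|+s)$.*

*Proof.* The first two claims fail with total probability at most $\beta+2e^{-x}$. We use the chaining bound of Lemma 5.1 four times, each time at a cost of $1.5e^{-x}$.

(a) Integrate the gradient along a segment and apply Jensen's inequality. By $(\mathcal Er)$, the increment of $f-\mathbb Ef$ between $u$ and $v$ belongs to $\mathcal S(\nu_0\|u-v\|,g_1)$. Apply Lemma 5.1(i) with $r_\circ=R_0/\sqrt2$, noting that $\log10<2.4$. Together with $(\mathcal Lr)$ this gives, for $\|u\|\ge R_0/\sqrt2$,
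$$f(u)<-\Big(b-\frac{6\nu_0z_0}{R_0}\Big)\|u\|^2\le-\frac{bR_0^2}2+3\nu_0z_0R_0\le-\frac{bR_0^2}4+\frac{9\nu_0^2z_0^2}b\le-K_0.$$
The second and fourth inequalities use (2.2).

(b) Write $\tau=\bar\tau+X$, where
$$\bar\tau(u)=\int_0^1\{I+\nabla^2\mathbb Ef(\ell u)\}u\,d\ell,\qquad X(u)=\mathcal D^{-1}\{\nabla\zeta(\upsilon)-\nabla\zeta(\upsilon^*)\}.$$
Lemma 5.1(ii) with $r_\circ=\mathfrak z$, applied to $X$ and to $JX$, gives
$$\|X(u)\|\le9\nu_1\omega r^2,\qquad\|JX(u)\|\le9\breve\nu_1\breve\omega r^2.$$
By $(\mathcal L_0)$, $\|\bar\tau(u)\|\le\delta(r)r$. This proves the first bound.

For the second, put $v_1=D(\theta-\theta^*)$ and $v_2=H(\eta-\eta^*)$. Then $J\bar\tau(u)$ is the average, along the segment from $\upsilon^*$ to $\upsilon$, of
$$\breve D^{-1}D\,\big(E_1v_1+E_2v_2-ME_2^\top v_1-ME_3v_2\big).$$
By $(\mathcal I)$, $\|\breve D^{-1}D\|\le(1-\rho)^{-1/2}$ and $\|v_i\|\le(1-\rho)^{-1/2}\|u\|$. Since $(1-\rho)(1+\rho)^2\le32/27<1.2$, we obtain
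$$\|Q^\perp\tau(u)\|\le\frac{4\breve\delta(r)r}{1-\rho}+9\breve\nu_1\breve\omega r^2\le\frac{4.8\,\breve\delta(r)r}{(1-\rho^2)^2}+9\breve\nu_1\breve\omega r^2.$$
This is at most $\breve\diamondsuit(r)$ and at most $0.3\,\breve\diamondsuit(2r)$.

(c) Take an $s$-net of $B$ with at most $N=(1+2R_0/s)^{p^*}$ points. Apply Lemma 5.1(ii) to $X$ around each of them, with $r=r_\circ=2s$ and with $x+\log N$ in place of $x$. Two points of $B$ at distance at most $s$ lie within $2s$ of a common net point. Their $X$-values therefore differ by at most
$$34\nu_1\omega\,\mathfrak q(x+\log N+4p^*,g_0)\,s.$$
Now cut $[u,v]$ into at most $1+\|u-v\|/s$ pieces of length at most $s$, and use $\|\nabla^2\mathbb Ef\|\le1+\delta(R_0)$ on $B$. ∎

The rest of the proof is deterministic and takes place on this event. By (a), the level set $\{f\ge-K_0\}$ is compact. The procedure never decreases $f$, so all iterates exist and lie in this set. The same holds for a maximizer $u^\circ$ of $f$ on $V$, because $f(0)=0$.

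### 4.2 Convergence to the parametric accuracy

**Lemma 4.2.** *Let $\Pi\in\{P,Q\}$, let $u\in B$ satisfy $\Pi\nabla f(u)=0$, and put $h=\|\Pi^\perp(u-\xi)\|$. Then*
$$\|\Pi(u-\xi)\|\le a+\alpha h.$$

*Proof.* By (4.1), $\Pi(u-\xi)=\Pi\tau(u)$. For the first choice of $(a,\alpha)$, use Lemma 4.1(b) with $r=R_0$.

Under $(A_3)$, put $r=\|u\|\vee\mathfrak z$. Then $\|\tau(u)\|\le2\epsilon r^2\le2r/19$ and $r\le\mathfrak z+h+\|\tau(u)\|$. Hence $r\le\frac{19}{17}(\mathfrak z+h)$. Since $h\le2R_0$,
$$\|\tau(u)\|\le2\epsilon r^2\le5\epsilon(\mathfrak z^2+h^2)\le a+\alpha h.\qquad∎$$

For $j\ge1$, let $\Pi_j=Q$ if $j$ is odd and $\Pi_j=P$ if $j$ is even. By (1.1), $\Pi_j\nabla f(u_j)=0$ and $\Pi_{j+1}^\perp u_{j+1}=\Pi_{j+1}^\perp u_j$. Put $h_j=\|\Pi_j^\perp(u_j-\xi)\|$. Then (4.2) and Lemma 4.2 give
$$h_{j+1}=\|\Pi_{j+1}^\perp(u_j-\xi)\|\le\sqrt\rho\,h_j+\|\Pi_j(u_j-\xi)\|\le\sqrt{\bar\rho}\,h_j+a.$$
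Since $h_1\le2R_0$, it follows that $h_j\le t+2\bar\rho^{(j-1)/2}R_0$.

Write $u_{2k+1}=y_k+w_k$ with $y_k\in V^\perp$ and $w_k\in V$, and put $t_k=t+2\bar\rho^kR_0$. We have shown that
$$F_k=\|y_k-Q^\perp\xi\|\le t_k,\qquad\|w_k-Q\xi\|\le a+\alpha t_k\le t_k.\tag{4.4}$$
This proves (2.5).

### 4.3 Comparison of profile values

**Lemma 4.3.** *Let $y,y'\in V^\perp$ and $w,w'\in V$. Suppose that $u=y+w$ and $u'=y'+w'$ lie in the level set and maximize $f$ on $y+V$ and $y'+V$ respectively. Then the segments $[y,y']+w$ and $[y,y']+w'$ lie in $B$. If $\|Q^\perp\tau\|\le\Delta$ on both, then*
$$\Big|2f(u')-2f(u)+\|y'-Q^\perp\xi\|^2-\|y-Q^\perp\xi\|^2\Big|\le2\Delta\|y'-y\|.$$

*Proof.* By Lemma 4.1(a), both orthogonal components of a point on these segments have norm at most $R_0/\sqrt2$. So the segments lie in $B$. Maximality gives
$$f(y'+w)-f(y+w)\le f(u')-f(u)\le f(y'+w')-f(y+w').$$
Integrate (4.1) in the direction $y'-y\in V^\perp$. Each of the two outer differences is within $\Delta\|y'-y\|$ of $\frac12\|y-Q^\perp\xi\|^2-\frac12\|y'-Q^\perp\xi\|^2$. ∎

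Apply this to $u=u^\circ$ and $u'=u_{2k+1}$, so that $y=0$. Lemma 4.2 gives $\|u^\circ\|\le\mathfrak z+a+\alpha\mathfrak z\le2\mathfrak z+t$. By (4.4), $\|y_k\|$ and $\|w_k\|$ are at most $\mathfrak z+t_k$. All three bounds are at most $r_k/\sqrt2$, so Lemma 4.1(b) allows $\Delta=\breve\diamondsuit(r_k)$. Since $\|Q^\perp\xi\|=\|\breve\xi\|$ and $\|y_k\|\le\|\breve\xi\|+F_k$, inequality (2.6) follows.

### 4.4 Convergence to the semiparametric accuracy

Put $f_j=f(u_{2j+1})$, $G_j=\nabla f(u_{2j+1})\in V^\perp$ and $\Delta=0.3\,\breve\diamondsuit_\infty$.

*Step 1: two inequalities.* Let $j,k\ge k_0$. By (4.4), the segments that Lemma 4.3 associates with $u_{2j+1}$ and $u_{2k+1}$ lie within $\sqrt2(t+\mathfrak z/4)$ of $\xi$. They therefore lie within $\sqrt2(\mathfrak z+t)=r_\infty/2$ of the origin. By Lemma 4.1(b), $\|Q^\perp\tau\|\le\Delta$ on them. Now (4.1) and Lemma 4.3, with $\|y_k-y_j\|\le F_j+F_k$, give
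$$\|G_j\|\ge F_j-\Delta,\qquad2(f_k-f_j)+(F_k-\Delta)^2\le(F_j+\Delta)^2.\tag{4.5}$$

*Step 2: a large gradient forces a gain.* We claim that
$$\|G_j\|\ge\breve\diamondsuit_\infty/10\quad\Longrightarrow\quad f_{j+1}-f_j\ge\frac{1-\rho}{8\Lambda}\|G_j\|^2.\tag{4.6}$$
Put $\gamma=\|PG_j\|$. By (4.2) and (2.4), $\gamma\ge\sqrt{1-\rho}\,\|G_j\|\ge2\Lambda s$. Move from $u_{2j+1}$ in the unit direction $PG_j/\gamma\in U$. While the point remains in $B$, Lemma 4.1(c) shows that the derivative of $f$ at distance $\ell$ is at least
$$\gamma-\Lambda(\ell+s)\ge\gamma/2-\Lambda\ell.$$
Up to $\ell=\gamma/(2\Lambda)$ this is nonnegative, so the point stays in the level set and cannot reach the boundary of $B$. The total gain is at least $\gamma^2/(8\Lambda)$. The exact $\theta$-step gains at least as much, and the next $\eta$-step loses nothing. This proves (4.6).

*Step 3: contraction.* Fix $k\ge k_0$. If $F_k\le\breve\diamondsuit_\infty$, then (2.7) holds. Otherwise define, for $k_0\le j\le k$,
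$$S_j=\sqrt{2(f_k-f_j)+(F_k-\Delta)^2},\qquad T_j=S_j-2\Delta.$$
Both sequences are nonincreasing. By (4.5),
$$\|G_j\|\ge F_j-\Delta\ge T_j\ge T_k=F_k-3\Delta\ge F_k/10\ge\breve\diamondsuit_\infty/10=\Delta/3.$$
In particular $S_j\le7T_j$, and (4.6) applies. For $j<k$ we obtain
$$T_j-T_{j+1}=\frac{2(f_{j+1}-f_j)}{S_j+S_{j+1}}\ge\frac{1-\rho}{56\Lambda}\,T_j.$$
Since $F_k\le10T_k$ and $T_{k_0}\le F_{k_0}$, this proves (2.7).

Finally, (2.5) gives $F_{k_0}\le t+\breve\diamondsuit_\infty/4$. So for $k\ge K$ the second term in (2.7) is at most $\breve\diamondsuit_\infty$. ∎

**Remark 4.1.** Applying $J$ to (4.1) at $u_{2k+1}$ also gives, for every $k$,
$$F_k\le\breve\diamondsuit(r_k)+\|\breve D^{-1}\nabla_\theta\mathcal L(\tilde\theta_k,\tilde\eta_{k+1})\|.$$
The last term is the optimization error that is missing in [AS]. The proof of their Lemma 4.7 takes the projected gradient to vanish at an iterate. A step of (1.1) makes only one block of the gradient vanish.

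## 5 A uniform bound for a random process

**Lemma 5.1.** *Let $T\subseteq\mathbb R^d$ be closed, with $d\ge2$. Let $v_0\in T$ and $x,r_\circ>0$. Let $X:T\to\mathbb R^q$, with $q\le d$, be a continuous process such that $X(u)-X(v)\in\mathcal S(\sigma\|u-v\|,g)$ for $u\ne v$. Each of the following holds with probability at least $1-1.5e^{-x}$, simultaneously for all $r\ge r_\circ$ and all $u\in T$ with $\|u-v_0\|\le r$.*

*(i) If $q=1$, then $X(u)-X(v_0)\le3\sqrt2\,\sigma\,\mathfrak q(x+d\log10,g)\,r^2/r_\circ$.*

*(ii) In general, $\|X(u)-X(v_0)\|\le6\sqrt2\,\sigma\,\mathfrak q(x+4d,g)\,r^2/r_\circ$.*

*Proof.* We may assume $\sigma=1$, $v_0=0$ and $X(0)=0$.

(i) Fix $r$ and put $T_r=T\cap\{\|u\|\le r\}$. Choose nested sets $\{0\}=N_0\subseteq N_1\subseteq\cdots$, where $N_j$ is a maximal subset of $T_r$ with mutual distances greater than $2^{-j}r$. Comparing volumes gives
$$|N_j|\le(1+2^{j+1})^d\le(2.5\cdot2^j)^d\qquad(j\ge1).$$
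Let $\pi_ju$ be a point of $N_{j-1}$ nearest to $u\in N_j$, and put
$$Z_j=\max_{u\in N_j}\frac{X(u)-X(\pi_ju)}{2^{1-j}r}\ \ge0.$$
For $0<\lambda\le g$ we have $\mathbb Ee^{\lambda Z_j}\le|N_j|e^{\lambda^2/2}$. Telescoping and continuity give $\sup_{T_r}X\le2r\sum_{j\ge1}2^{-j}Z_j$. By Hölder's inequality with weights $2^{-j}$,
$$\log\mathbb E\exp\Big(\frac\lambda{2r}\sup_{T_r}X\Big)\le\frac{\lambda^2}2+d\sum_{j\ge1}2^{-j}\log(2.5\cdot2^j)=\frac{\lambda^2}2+d\log10.$$
Hence, with probability at least $1-e^{-y}$,
$$\sup_{T_r}X\le r\Big(\lambda+\frac{2(y+d\log10)}\lambda\Big).\tag{5.1}$$

Put $z=\mathfrak q(x+d\log10,g)$ and $\lambda=z\wedge g$, so that $\lambda z\ge x+d\log10>4$. For each $n\ge0$, use (5.1) with $r=2^{(n+1)/2}r_\circ$ and $y=x+2n$. Since $1+n/3\le2^{n/2}$, its right side is at most
$$rz(3+n)\le3rz\,2^{n/2}=3\sqrt2\,z\,2^nr_\circ.$$
This gives the claim for all radii between $2^{n/2}r_\circ$ and $2^{(n+1)/2}r_\circ$. The exceptional probabilities sum to $e^{-x}/(1-e^{-2})<1.5e^{-x}$.

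(ii) The unit sphere of $\mathbb R^q$ has a $1/2$-net $\Gamma$ with at most $5^d$ points, and $\|v\|\le2\max_{\gamma\in\Gamma}\gamma^\top v$. Apply (i) to each process $\gamma^\top X$, with $x+d\log5$ in place of $x$, and use $\log50<4$. ∎
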